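\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\STr}{\mathrm{STr}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\AdSS}{AdS$_5\times$S$^5$}

\begin{document}

\vspace*{1.5cm}
\begin{center}
{\Large\bf Replacement rules and global twisted descriptions\\[2mm]
of strings on Yang-Baxter deformed backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
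We determine when the bosonic string on a homogeneous Yang-Baxter deformation
of \AdSS{} can be traded for the undeformed string.
1)~The Lax pair follows from replacement rules if and only if the rank of the
deformation bivector equals the dimension of the orbits generated by the $r$-matrix.
2)~The known map to twisted boundary conditions can break down at a finite
world-sheet time. It holds on the whole domain of dependence, for all physical
initial data, if and only if every normal to the boundary of a certain open
orbit is a causal Killing vector.
3)~Every unimodular $r$-matrix of $\mathfrak{psu}(2,2|4)$ meets this condition,
because the anticommutator of supercharges is positive. Closed strings on these
supergravity backgrounds therefore exist for all time and are globally
equivalent to twisted undeformed strings.
4)~For Jordanian deformations, some closed strings break down exactly when the
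nilpotent generator is spacelike somewhere. An elementary solution of this kind is given.
\end{abstract}

\thispagestyle{empty}
\newpage
\tableofcontents

\section{Introduction}

Much of the quantitative evidence for the AdS/CFT correspondence \cite{M} rests on
integrability. The superstring on \AdSS{} is a supercoset sigma model \cite{MT}
with a Lax pair \cite{BPR}, and it is natural to ask which other backgrounds
share this structure. A large family is supplied by Yang-Baxter deformations
\cite{Klimcik,DMV}. In the homogeneous version \cite{KMY}, each skew-symmetric
solution of the classical Yang-Baxter equation (CYBE) gives an integrable model.
The background solves type IIB supergravity when the $r$-matrix is unimodular
\cite{BW1}. A non-unimodular bosonic $r$-matrix can sometimes be made unimodular
by adding supercharges \cite{vT2,BD}.

\medskip

A useful way to study these models is to bring them back to the undeformed one.
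This was first done for TsT transformations \cite{Frolov,AAF}.
Kameyama, Kyono, Sakamoto and Yoshida \cite{KKSY} treated four families of abelian
$r$-matrices. They obtained the Lax pairs by replacing derivatives of coordinates
in the undeformed Lax pair, and they rewrote each deformation as a twisted
boundary condition. They closed with two questions. For which $r$-matrices is there
a replacement rule? For which $r$-matrices can the deformation be removed by
changing the boundary condition?

\medskip

The second question has received much attention. Every solution of a homogeneous
deformed model gives a twisted solution of the undeformed model
\cite{MY,Vicedo,vT1}. Borsato, Driezen and Miramontes \cite{BDM} expressed the
twist through the fields of the twisted model for all $r$-matrices, using the
relation to non-abelian T-duality \cite{HT,BW2}. Twisted models are now a standard
starting point for the spectral problem \cite{BDNW,DLM,BGF}.
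These constructions relate the two models wherever the twist field exists.
To our knowledge it has not been decided whether it continues to exist.
The undeformed string runs for all time, but its deformed partner is recovered
by inverting a non-linear map, and the inversion may fail during the evolution.
The closest global result we know is the geodesic completeness of one Jordanian
background \cite{BDNW}.

\medskip

In this paper we give necessary and sufficient conditions for both questions,
the second in its global form. Replacement rules turn out to be restrictive:
they fail even for some unimodular $r$-matrices of rank four (Theorem~\ref{th:rule}).
The global validity of the twisted description is decided by the zero set of
one polynomial, a Pfaffian built from the $r$-matrix (Theorem~\ref{th:crit}).
Our main application is that the description is globally valid for
\emph{every unimodular $r$-matrix of $\mathfrak{psu}(2,2|4)$} (Theorem~\ref{th:uni}).
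This includes those whose bosonic part is not unimodular, where the supercharges
in the $r$-matrix control the motion of the purely bosonic string.
Without unimodularity the equivalence can fail, already for $r\propto D\wedge p_1$
(Theorem~\ref{th:jord}).

\medskip

The plan is as follows. Section 2 puts the deformed equations in a first-order form.
Section 3 classifies the replacement rules. Section 4 recalls the twisted
description and finds its exact range of validity for a given solution.
Section 5 derives the global criterion. Sections 6 and 7 apply it to unimodular
and to Jordanian $r$-matrices. Section 8 contains the conclusion and the remaining
problems. Appendix A proves global existence for the undeformed string, and
Appendix B constructs the closed strings needed in Section 7.

\section{Yang-Baxter deformed string on \AdSS}

We work with the bosonic sector in conformal gauge, in the conventions of \cite{KKSY}.
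Let $\g=\mathfrak{su}(2,2)\oplus\mathfrak{su}(4)$, and let $M=G/H$ be the universal
cover of \AdSS{} with its metric $\langle\,,\rangle$. The projectors onto
$\mathfrak{h}=\mathfrak{so}(1,4)\oplus\mathfrak{so}(5)$ and its complement are $P_0$ and $P_2$.
With $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $A_\pm=g^{-1}\partial_\pm g$,
the Lagrangian is
\begin{equation}
L=\frac{\sqrt{\lambda_{\rm c}}}{2}\,\STr\bigl(A_-P_2J_+\bigr)\,,\qquad
(1\mp2\eta R_g\circ P_2)J_\pm=A_\pm\,.
\label{action}
\end{equation}
Here $R_g=\Ad_g^{-1}R\,\Ad_g$, and the real skew-symmetric operator $R$ obeys the CYBE,
\begin{equation}
[RX,RY]-R\bigl([RX,Y]+[X,RY]\bigr)=0\,.
\label{CYBE}
\end{equation}
The equation of motion and the Lax pair are
\begin{gather}
\partial_+P_2J_-+\partial_-P_2J_++[J_+,P_2J_-]+[J_-,P_2J_+]=0\,,\label{eom0}\\
\mL_\pm=P_0J_\pm+\lambda^{\pm1}P_2J_\pm\,.\label{lax}
\end{gather}

\subsubsection*{The quasi-Frobenius subalgebra}

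Identify $\g^*$ with $\g$ by the supertrace and set $\rho\equiv2\eta R:\g^*\to\g$.
Let $\f$ be the image of $\rho$. By skew-symmetry, $\rho$ descends to an isomorphism
$\f^*\to\f$, which defines a non-degenerate two-form
\begin{equation}
\omega(\xi,\zeta)\equiv(\rho^{-1}\xi)(\zeta)\,,\qquad \xi,\zeta\in\f\,.
\end{equation}
It is well known that (\ref{CYBE}) holds if and only if $\f$ is a subalgebra and
$\omega$ is a two-cocycle (see e.g.\ \cite{BDM}),
\begin{equation}
\omega(\xi,[\zeta,\theta])=\omega([\xi,\zeta],\theta)+\omega(\zeta,[\xi,\theta])\,.
\label{cocycle}
\end{equation}
We denote by $F$ the simply connected group with Lie algebra $\f$. It acts on $M$ by isometries.

\subsubsection*{First-order form}

For $\xi\in\g$ let $K_\xi(x)=\frac{d}{dt}e^{t\xi}x|_{t=0}$ be the Killing vector.
For $v\in T_xM$ define
\begin{equation}
\mu(v)(\xi)\equiv\langle K_\xi(x),v\rangle\,,\qquad
\Pi v\equiv K_{\rho\mu(v)}(x)\,.
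\end{equation}
The skew-symmetric operator $\Pi$ is the deformation bivector with one index lowered.
Let $v_\pm$ be the tangent vectors at $x=gH$ represented by $P_2J_\pm$, so that
$\mu_\pm\equiv\mu(v_\pm)=\Ad_gP_2J_\pm$. Then (\ref{action}) gives
\begin{equation}
J_\pm=g^{-1}\partial_\pm g+g^{-1}B_\pm g\,,\qquad B_\pm\equiv\pm\rho\mu_\pm\in\f\,.
\label{JB}
\end{equation}
Projecting (\ref{JB}) with $P_2$ and conjugating (\ref{eom0}) with $g$, we obtain
\begin{gather}
\partial_\pm x=v_\pm\mp\Pi v_\pm\,,\label{E1}\\
\partial_+\mu_-+\partial_-\mu_++\ad^*_{B_+}\mu_-+\ad^*_{B_-}\mu_+=0\,.\label{E2}
\end{gather}
The deformed background is regular where $\det(1-\Pi)\neq0$. There one can eliminate
$v_\pm$ and recover the second-order equations. The system (\ref{E1})--(\ref{E2}) is smooth
on all of $M$, and by a \emph{solution} we mean a smooth solution $(x,v_+,v_-)$ of it.

\subsubsection*{Initial data}

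The free data at $\tau=0$ are $x(\sigma)$ and $p(\sigma)=\frac12(v_++v_-)$, since (\ref{E1}) implies
\begin{equation}
v_\pm=p\pm(\partial_\sigma x+\Pi p)\,.
\end{equation}
The Virasoro constraints read $\langle v_\pm,v_\pm\rangle=0$.
We call smooth data, or a solution, \emph{admissible} if each of $v_\pm$ is
future-directed null or zero. The domain of dependence of a compact interval $I$ is
\begin{equation}
D(I)=\{(\tau,\sigma):[\sigma-|\tau|,\sigma+|\tau|]\subset I\}\,.
\end{equation}
We call the deformation \emph{complete} if all admissible data on every $I$ have a
solution on the whole of $D(I)$. Solutions will be seen to be unique, so
completeness implies that every admissible closed string exists for all $\tau$.
The undeformed string is complete, as shown in Appendix A.

\section{Lax pairs from replacement rules}

A coordinate parametrization is a local section $g=s(x)$ of $G\to M$.
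Put $A(v)=s^{-1}ds(v)$. Following \cite{KKSY}, we say that a \emph{replacement rule} exists
on an open set of regular points if, for some $s$ and some matrices $M_\pm(x)$,
\begin{equation}
\mL_\pm=P_0A(M_\pm\partial_\pm x)+\lambda^{\pm1}P_2A(M_\pm\partial_\pm x)
\label{rule}
\end{equation}
holds off-shell. The coefficient of $\lambda^{\pm1}$ forces $M_\pm\partial_\pm x=v_\pm$.
Hence the only possible rule is
\begin{equation}
\partial_\pm x~\longrightarrow~(1\mp\Pi)^{-1}\partial_\pm x\,.
\label{therule}
\end{equation}
The remaining requirement is $J_\pm=A(v_\pm)$. By (\ref{JB}) and (\ref{E1}) it is equivalent to
\begin{equation}
ds(\Pi v)=\rho\mu(v)\,s(x)\qquad\text{for all } v\in T_xM\,.
\label{section}
\end{equation}

\subsubsection*{The obstruction}

Equation (\ref{section}) requires
\begin{equation}
\Pi v=0\quad\Longrightarrow\quad\rho\mu(v)=0\,.
\label{obstr}
\end{equation}
Let $\f_x=\{\xi\in\f:K_\xi(x)=0\}$ be the stabilizer of $x$, and let $\f_x^\omega$ be its
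$\omega$-orthogonal complement in $\f$. The restrictions $\mu(v)|_\f$ fill the annihilator of $\f_x$,
so the elements $\rho\mu(v)$ fill $\f_x^\omega$. Since $\dim\f_x^\omega$ is the dimension of the orbit $Fx$,
\begin{equation}
\mathrm{rank}\,\Pi(x)=\dim Fx-\dim(\f_x\cap\f_x^\omega)\,.
\end{equation}
Thus (\ref{obstr}) says that $\f_x\cap\f_x^\omega=0$, or equivalently that $\mathrm{rank}\,\Pi(x)=\dim Fx$.

\medskip

The obstruction cannot be removed by $x$-dependent, $\lambda$-independent gauge
transformations of the deformed and undeformed Lax pairs.
Take $\partial_+x=\partial_-x=v\in\ker\Pi$, so that $v_\pm=v$. The coefficients of
$\lambda^{\pm1}$ then force $M_+v=M_-v$, and the replaced pair has $\mL_+=\mL_-$ at $\lambda=1$.
For the deformed pair, $\mL_+-\mL_-=2s^{-1}\rho\mu(v)s$ at $\lambda=1$, and this
difference transforms by conjugation.

\subsubsection*{Construction of the parametrization}

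Suppose now that (\ref{obstr}) holds and that $\Pi$ has constant rank near a point.
For a function $\varphi$ on $G$ define $\delta\varphi\in\g^*$ by
$\delta\varphi(\xi)=\frac{d}{dt}\varphi(e^{t\xi}g)|_{t=0}$. By the CYBE,
$\{\varphi,\chi\}=\delta\chi(\rho\,\delta\varphi)$ is a Poisson bracket on $G$.
Its Hamiltonian vector fields are $X_\varphi=\rho(\delta\varphi)g$.
Functions pulled back from $M$ are closed under this bracket, and for them
$\delta\varphi=\mu(\mathrm{grad}\,\varphi)$. Their Hamiltonian vector fields span
\begin{equation}
\mathcal{D}_g=\{\rho\mu(v)\,g: v\in T_{gH}M\}\,.
\end{equation}
By (\ref{obstr}), $\mathcal{D}_g$ projects isomorphically onto the image of $\Pi$, so it has
constant rank. It is involutive because $[X_\varphi,X_\chi]=X_{\{\varphi,\chi\}}$.
Choose a small submanifold of $M$ complementary to the image of $\Pi$, and lift it to $G$ in any way.
The local leaves of $\mathcal{D}$ through this lift form a local section $s$ tangent to
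$\mathcal{D}$, which is the statement (\ref{section}).\footnote{In Poisson geometry,
(\ref{obstr}) is the condition that a contravariant connection be an $\mathcal{F}$-connection
\cite{Fernandes}. Flat contravariant connections built from $r$-matrices were studied in \cite{Boucetta}.}

\medskip

By analyticity, $\mathrm{rank}\,\Pi$ and $\dim Fx$ are both maximal on an open dense set,
whose points we call generic. We have shown the following.

\begin{theorem}\label{th:rule}
If $\mathrm{rank}\,\Pi(x)=\dim Fx$ at generic points, then near every generic regular point
there is a parametrization in which (\ref{therule}) produces the deformed Lax pair.
Otherwise there is no replacement rule on any open set. The condition is equivalent to
the non-degeneracy of $\omega$ on the generic stabilizer $\f_x$.
\end{theorem}

\subsubsection*{Examples}

If the generic stabilizer is trivial, any parametrization $s=a\,s_0(w)$, with $a\in F$ and
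$w$ transverse to the orbits, solves (\ref{section}). This covers the four families of \cite{KKSY}.
It also covers every $r$-matrix of rank two, abelian or not. Indeed, if two non-zero Killing
vectors satisfy $K_1=\varphi K_2$ on an open set, the Killing equation makes $\varphi$ constant.

\medskip

For higher rank, use Poincar\'e coordinates with
$ds^2=z^{-2}(-2dx^+dx^-+dx^idx^i+dz^2)$, $i=1,2$, and the Killing vectors
\begin{equation}
p_+=\partial_{x^+}\,,\quad p_i=\partial_{x^i}\,,\quad
N_i=x^i\partial_{x^+}+x^-\partial_{x^i}\,,\quad D=x^\mu\partial_{x^\mu}+z\partial_z\,.
\end{equation}
The $r$-matrix $r=p_+\wedge N_1+p_1\wedge p_2$ solves the CYBE, the only non-zero
bracket being $[p_1,N_1]=p_+$. It is unimodular, of the rank-four type classified in \cite{BW1}.
Its orbits are three-dimensional, while the rank of $\Pi$ is even. Hence it has no replacement rule.

\medskip

A trivial stabilizer is not necessary. On $\f=\mathrm{span}\{D,p_+,p_i,N_i\}$ take
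$\omega=p_+^*([\cdot,\cdot])+\gamma N_1^*\wedge N_2^*$, where stars denote the dual basis.
This is a non-degenerate cocycle for every $\gamma$, since $N_i^*$ vanishes on $[\f,\f]$.
The stabilizer is spanned by the two commuting elements $N_i-x^ip_+-x^-p_i$, on which $\omega$
takes the value $\gamma$. So a replacement rule exists exactly when $\gamma\neq0$.

\section{Twisted boundary conditions for general $r$-matrices}

The local content of this section is known \cite{MY,Vicedo,vT1,BW2,BDM}.
We derive it in a form that keeps track of where the map can be inverted.

\subsubsection*{An affine action and its Pfaffian}

By (\ref{cocycle}), $\rho^{-1}:\f\to\f^*$ is a one-cocycle for the coadjoint representation.
It integrates to a map $c:F\to\f^*$ with
\begin{equation}
c(ab)=c(a)+\Ad^*_a\,c(b)\,,\qquad
c(e^\xi)=\sum_{n\ge0}\frac{(\ad^*_\xi)^n}{(n+1)!}\,\rho^{-1}\xi\,.
\end{equation}
Then $a\cdot y\equiv\Ad_a^*y+c(a)$ is an affine action of $F$ on $\f^*$.
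Its generator $\xi$ moves $y$ in the direction $\omega_y(\xi,\cdot)$, where
\begin{equation}
\omega_y(\xi,\zeta)\equiv\omega(\xi,\zeta)-y([\xi,\zeta])\,.
\end{equation}
Since $\Ad_a^*$ carries the generator $\xi$ at $y$ to the generator $\Ad_a\xi$ at $a\cdot y$,
we have $\omega_{a\cdot y}(\Ad_a\xi,\Ad_a\zeta)=\omega_y(\xi,\zeta)$. Therefore the polynomial
\begin{equation}
\Delta(y)\equiv\frac{\Pf\,\omega_y}{\Pf\,\omega}
\qquad\text{satisfies}\qquad
\Delta(a\cdot y)=\frac{\Delta(y)}{\det\Ad_a|_\f}\,.
\label{Delta}
\end{equation}
The orbit through $y$ is open exactly when $\Delta(y)\neq0$, so each connected component of
$\{\Delta\neq0\}$ is a single orbit. In particular,
\begin{equation}
\cO\equiv c(F)=\text{the component of $\{\Delta\neq0\}$ containing $0$}\,.
\end{equation}
The stabilizer of $0$ is discrete, so $c:F\to\cO$ is a covering map.
If $\f$ is unimodular, (\ref{Delta}) gives $\Delta\equiv1$. Then $\cO=\f^*$ and $c$ is a diffeomorphism.
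These are standard facts about symplectic Lie groups \cite{LM,DM}.

\subsubsection*{The map between solutions}

Take a solution on a convex region. By (\ref{E2}),
\begin{equation}
\partial_+B_--\partial_-B_++[B_+,B_-]
=\rho\bigl([\rho\mu_+,\mu_-]+[\mu_+,\rho\mu_-]\bigr)-[\rho\mu_+,\rho\mu_-]\,,
\end{equation}
which vanishes by the CYBE. Hence $B_\pm=b^{-1}\partial_\pm b$ for a field $b\in F$, unique up to a
constant left factor. Define
\begin{equation}
\tx\equiv b\,x\,,\qquad y\equiv c(b)\,.
\end{equation}
Equation (\ref{E1}) becomes $\partial_\pm\tx=b_*v_\pm$, so that
$\tmu_\pm\equiv\mu(\partial_\pm\tx)=\Ad_b^*\mu_\pm$. Equation (\ref{E2}) becomes
$\partial_+\tmu_-+\partial_-\tmu_+=0$, which is the undeformed equation of motion.
By (\ref{JB}), the Lax pair (\ref{lax}) is the undeformed Lax pair of $\tilde g=bg$.
Finally, $dy=\Ad^*_b\,\rho^{-1}(b^{-1}db)$ gives
\begin{equation}
\partial_\pm y(\xi)=\pm\langle K_\xi(\tx),\partial_\pm\tx\rangle\,,\qquad\xi\in\f\,.
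\label{dy}
\end{equation}

Now start from admissible data on $I$. The equation $b^{-1}\partial_\sigma b=\rho\mu(p)$ fixes $b$ at
$\tau=0$, and with it admissible undeformed data. These have a unique solution $\tx$ on $D(I)$.
Current conservation makes (\ref{dy}) integrable, so $y$ also extends to all of $D(I)$,
with values in $\f^*$. It need not stay in $\cO$.

\begin{proposition}
The deformed solution exists on $D(I)\cap\{|\tau|<T\}$ if and only if $y$ maps this
region into $\cO$. It is then unique and admissible, and $x=b^{-1}\tx$, where $b$ is the lift of $y$
to $F$ that extends its initial values.
\end{proposition}

Indeed, a deformed solution produces a pair $(\tx,c(b))$ with the same data and the same
equations as $(\tx,y)$. So $y=c(b)\in\cO$, and $b$, $x$ and $v_\pm$ are determined.
Conversely, if $y$ stays in $\cO$, lift it through the covering $c$ and put
$x=b^{-1}\tx$, $v_\pm=b_*^{-1}\partial_\pm\tx$. Then (\ref{dy}) gives
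$b^{-1}\partial_\pm b=\pm\rho\mu_\pm$, and (\ref{E1}) and (\ref{E2}) follow by reversing the steps above.
The same lifting shows that any admissible undeformed data, together with a solution
$y(\sigma)\in\cO$ of the $\sigma$-component of (\ref{dy}), come from admissible deformed data.

\subsubsection*{Twisted periodic boundary condition}

For a closed string choose $b(0,0)=1$, so that $y(0,0)=0$. Since $B_\pm$ is periodic,
$b(\tau,\sigma+2\pi)=Wb(\tau,\sigma)$ with $W=b(0,2\pi)$. Thus
\begin{equation}
\tx(\tau,\sigma+2\pi)=W\tx(\tau,\sigma)\,,\qquad
c(W)=Q\equiv\int_0^{2\pi}\!d\sigma\;\mu(\partial_\tau\tx)\big|_{\f,\;\tau=0}\,.
\label{twist}
\end{equation}
For abelian $\f$ this is $W=e^{\rho Q}$, the twist of \cite{Frolov,KKSY}. In general it is a
form of the twist of \cite{BDM}.

\medskip

We call an admissible undeformed solution on $\R^2$ a \emph{twisted string} if three conditions hold.
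The field $y$, normalized by $y(0,0)=0$, lies in $\cO$ for $\tau=0$ and $0\le\sigma\le2\pi$.
The lift of this path that starts at $1$ ends at $W$. The first relation in (\ref{twist}) holds.
When $\f$ is unimodular, the first two conditions just say $W=c^{-1}(Q)$.

\medskip

For a twisted string, $y(\tau,\sigma+2\pi)$ and $W\cdot y(\tau,\sigma)$ have equal differentials and agree
at the origin, so they coincide. Hence $y(0,\sigma)\in\cO$ for all $\sigma$, and uniqueness of lifts
makes $b^{-1}\tx$ periodic. The Proposition now gives the following.
\emph{If the deformation is complete, then admissible closed strings exist for all $\tau$,
and $x\mapsto\tx$ is a bijection from them onto the twisted strings.}

\section{A criterion for global equivalence}

It remains to decide whether $y$ can leave $\cO$. Call $\xi\in\g$ \emph{causal} if $K_\xi$ is
nowhere spacelike on $M$. If $\xi\in\f$ is causal, its products with two future-directed
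null vectors cannot have opposite signs. So (\ref{dy}) gives, on any admissible solution,
\begin{equation}
\partial_+y(\xi)\;\partial_-y(\xi)\le0\,.
\label{sign}
\end{equation}

The differential of a function on $\f^*$ is an element of $\f$, and hence a Killing vector.
We call $\xi\in\f$ a \emph{normal of $\cO$} if there are a point $y_0\in\partial\cO$ and a smooth function
$\varphi$ near $y_0$ such that
\begin{equation}
\varphi(y_0)=0\,,\qquad d\varphi(y_0)=\xi\,,\qquad\{\varphi>0\}\subset\cO\,.
\label{normal}
\end{equation}
Where $\partial\cO$ is a smooth hypersurface this is the usual notion, up to orientation.
The definition also covers singular points and boundaries of higher codimension.

\begin{theorem}\label{th:crit}
A homogeneous Yang-Baxter deformation of \AdSS{} is complete if and only if every
normal of $\cO$ is causal.
\end{theorem}

A change of $\eta\ne0$ only rescales $\cO$, so the criterion does not depend on the
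size of the deformation.

\subsubsection*{A minimum principle}

We use the following lemma, which is in the spirit of the invariance theorems of Bony and Brezis \cite{BB}.

\begin{lemma}
Let $u\geq 0$ be continuous on the triangle
$\mathcal{T}=\{0\le\tau\le\tau_0-|\sigma-\sigma_0|\}$, with $u\ge m>0$ on its base.
Suppose that near each point $q$ with $u(q)>0$ there is a smooth function $\hat u\ge u$ such that
$\hat u(q)=u(q)$ and $\partial_+\hat u\,\partial_-\hat u\le0$ at $q$. Then $u\ge m$ on $\mathcal{T}$.
\end{lemma}

To prove it, suppose that $u>0$ on $\mathcal{T}_1=\mathcal{T}\cap\{\tau\le\tau_1\}$, and set
\begin{equation}
\psi=\frac{1}{\tau_0-\tau-(\sigma-\sigma_0)}+\frac{1}{\tau_0-\tau+(\sigma-\sigma_0)}\,.
\end{equation}
This function is positive, has $\partial_\pm\psi>0$, and diverges on the two null sides.
For $\epsilon>0$, the function $u+\epsilon\psi$ therefore attains its minimum over $\mathcal{T}_1$ at a point $q$
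off those sides. Assume that $q$ is not on the base. Then $\hat u+\epsilon\psi$ also has a local minimum
at $q$ relative to $\mathcal{T}_1$. Its $\sigma$-derivative vanishes there and its $\tau$-derivative is non-positive.
It follows that $\partial_\pm\hat u\le-\epsilon\,\partial_\pm\psi<0$ for both signs, which contradicts the assumption on $\hat u$.

\medskip

So the minimum lies on the base, and $u+\epsilon\psi\ge m$. Letting $\epsilon\to0$ gives $u\ge m$ on $\mathcal{T}_1$.
The set of $\tau_1\in[0,\tau_0]$ with $u>0$ on $\mathcal{T}_1$ is thus closed as well as open, and it contains $0$.
This proves the Lemma.

\subsubsection*{Sufficiency}

Assume that all normals are causal. If $\cO=\f^*$ there is nothing to prove.
Otherwise fix a Euclidean norm on $\f^*$ and put
\begin{equation}
u(\tau,\sigma)=\mathrm{dist}\bigl(y(\tau,\sigma),\,\f^*\setminus\cO\bigr)\,.
\end{equation}
It has a positive minimum $m$ on $I$. At a point $q$ with $u(q)>0$, let $y_0\in\partial\cO$ be a nearest
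point to $y(q)$, and take $\hat u=|y-y_0|$. Then $\hat u\ge u$, with equality at $q$.
The open ball of radius $u(q)$ around $y(q)$ lies in $\cO$ and has $y_0$ on its boundary.
So the linear function
\begin{equation}
\xi:\ w\longmapsto (y(q)-y_0,\,w)/u(q)
\end{equation}
is a normal of $\cO$, and it is causal. At $q$ we have $\partial_\pm\hat u=\partial_\pm y(\xi)$,
so (\ref{sign}) is the hypothesis of the Lemma.
Hence $u\ge m$ on $D(I)$ for $\tau\geq0$. The hypothesis is unchanged under $\tau\to-\tau$, so the same holds for $\tau\le0$.
By the Proposition, the deformation is complete.

\subsubsection*{Necessity}

Let $\xi$, $y_0$ and $\varphi$ be as in (\ref{normal}), and let $K_\xi$ be spacelike at $x_0$.
Choose future-directed null vectors $n_\pm$ at $x_0$ with
\begin{equation}
\langle K_\xi,n_+\rangle<0<\langle K_\xi,n_-\rangle\,.
\end{equation}
Extend them to null vector fields near $x_0$. The integral curve of $\frac12(n_+-n_-)$ through $x_0$,
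with $\partial_\tau\tx=\frac12(n_++n_-)$, gives admissible undeformed data.
Solve for $\tx$ near the origin, and solve (\ref{dy}) with $y(0,0)=y_0$.

\medskip

At the origin $\varphi(y)=0$, and both $\partial_+\varphi(y)$ and $\partial_-\varphi(y)$ are negative.
For small $\epsilon$ we therefore have $\varphi(y)>0$ on the segment
\begin{equation}
\tau=-\epsilon\,,\qquad|\sigma|\le\epsilon\,.
\label{arc}
\end{equation}
On this segment $y\in\cO$, so it carries admissible deformed data.
The origin belongs to its domain of dependence, but $y(0,0)\notin\cO$.
By the Proposition these data have no solution on the whole domain of dependence.
This completes the proof of Theorem~\ref{th:crit}.

\subsubsection*{Two simple tests}

First, in a basis $T_a$ of $\f$ consider
\begin{equation}
\mathcal{I}\equiv d\log\Delta\big|_{y=0}=\tfrac12(\omega^{-1})^{ab}[T_a,T_b]\,.
\end{equation}
Up to normalization, this is the Killing vector of generalized supergravity for a bosonic
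$r$-matrix \cite{BW1,Araujo}. By (\ref{Delta}), $d\log\Delta=\Ad_a\mathcal{I}$ at $y=c(a)$.
If $\mathcal{I}$ is causal, the Lemma applies to $u=\Delta(y)$, extended by zero where $y\notin\cO$.
So \emph{the deformation is complete whenever $\mathcal{I}$ is causal.}

\medskip

Second, if $\Delta$ is a product of real polynomials of degree one, then $\cO$ is a convex polyhedron.
Non-zero normals occur only on its facets, so the deformation is complete exactly when each facet has a causal normal.
This test shows that the first one is not necessary. The two Jordanian pairs
\begin{equation}
\bigl(\tfrac12(D+S),\ \partial_{x^+}\bigr)\,,\qquad\bigl(\tfrac12(D-S),\ -\partial_{x^-}\bigr)\,,
\qquad S=x^+\partial_{x^+}-x^-\partial_{x^-}\,,
\end{equation}
commute with each other. The sum of their $r$-matrices has two facets with null normals, so it is complete.
Yet $\mathcal{I}\propto\partial_{x^+}-\partial_{x^-}$ is spacelike.

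\section{Global equivalence for unimodular $r$-matrices}

Let us turn to a real, even, skew-symmetric solution of the CYBE on $\mathfrak{psu}(2,2|4)$.
Its image is a subalgebra $\f\oplus\f_1$, with $\f$ even and $\f_1$ odd. It carries a non-degenerate even
two-cocycle $\omega\oplus\omega_1$, where $\omega_1$ is a symmetric form on $\f_1$.
When the fermionic fields are set to zero, the action is (\ref{action}) for the pair $(\f,\omega)$.
The unimodularity condition of \cite{BW1} is the vanishing of the supertrace of the adjoint action on $\f\oplus\f_1$,
\begin{equation}
\mathrm{tr}\,\ad_\xi|_\f=\mathrm{tr}\,\ad_\xi|_{\f_1}\,,\qquad\xi\in\f\,.
\label{unimod}
\end{equation}
In general $\f$ itself is not unimodular, and then $\cO$ has a boundary.

\subsubsection*{Positivity of the anticommutator}

We need one property of the superalgebra. A real supercharge $\mathsf{Q}$ is labelled by two
Majorana-Weyl spinors $\varepsilon^1,\varepsilon^2$ of the same chirality.
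The component of its square along the ten coset generators $P_a$ has the flat-space form \cite{MT},
\begin{equation}
P_2\{\mathsf{Q},\mathsf{Q}\}\propto\bigl(\bar\varepsilon^1\Gamma^a\varepsilon^1+\bar\varepsilon^2\Gamma^a\varepsilon^2\bigr)P_a\,.
\end{equation}
This vector is causal with a fixed time orientation, because $\Gamma^0\Gamma^av_a$ is semi-definite for causal $v$.
The same applies to $\Ad_g^{-1}\mathsf{Q}$ for every $g\in G$.
Multiply the anticommutator and $\omega_1$ by a common conventional phase, so that both are real and the orientation is to the future.
Then, at every point of $M$,
\begin{equation}
\langle K_{\{\mathsf{Q},\mathsf{Q}\}},v\rangle\le0\qquad\text{for all future-directed null $v$}\,.
\label{pos}
\end{equation}

\subsubsection*{The Pfaffian as a fermionic determinant}

For $y\in\f^*$ define a real symmetric form on $\f_1$,
\begin{equation}
S_y(\mathsf{Q},\mathsf{Q}')\equiv\omega_1(\mathsf{Q},\mathsf{Q}')-y(\{\mathsf{Q},\mathsf{Q}'\})\,.
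\end{equation}
It is covariant under the affine action,
\begin{equation}
S_{a\cdot y}(\Ad_a\mathsf{Q},\Ad_a\mathsf{Q}')=S_y(\mathsf{Q},\mathsf{Q}')\,.
\label{Scov}
\end{equation}
To see this, vary the left-hand side at $a=1$ in the direction $\xi$.
The terms containing $y$ cancel by the Jacobi identity. The others give
\begin{equation}
-\omega(\xi,\{\mathsf{Q},\mathsf{Q}'\})+\omega_1([\xi,\mathsf{Q}],\mathsf{Q}')+\omega_1(\mathsf{Q},[\xi,\mathsf{Q}'])\,,
\end{equation}
which vanishes by the cocycle condition. As $F$ is connected, (\ref{Scov}) follows.
Taking determinants at $y=0$ and using (\ref{unimod}) and (\ref{Delta}), we find
\begin{equation}
\frac{\det S_{c(a)}}{\det S_0}=(\det\Ad_a|_{\f_1})^{-2}=(\det\Ad_a|_\f)^{-2}=\Delta(c(a))^2\,.
\end{equation}
Two polynomials that agree on the open set $\cO$ are equal. Hence
\begin{equation}
\Delta(y)^2=\frac{\det S_y}{\det S_0}\qquad\text{on all of }\f^*\,.
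\label{det}
\end{equation}

\subsubsection*{Monotonicity of the eigenvalues}

Fix a basis of $\f_1$, and let $s_1\le s_2\le\cdots$ be the eigenvalues of $S_{y(\tau,\sigma)}$ for an admissible solution.
By (\ref{dy}) and (\ref{pos}), the matrix $\partial_+S_y$ is positive semi-definite and $\partial_-S_y$ is negative semi-definite.
By the min-max principle, each $s_k$ is non-decreasing along $\partial_+$ and non-increasing along $\partial_-$.
Following the two characteristics back to the initial line gives
\begin{equation}
s_k(0,\sigma-\tau)\le s_k(\tau,\sigma)\le s_k(0,\sigma+\tau)\,,\qquad\tau\ge0\,,
\label{sandwich}
\end{equation}
and the opposite inequalities hold for $\tau\le0$.

\medskip

On the initial line $y\in\cO$. By (\ref{det}) no $s_k$ vanishes there, so each has a constant sign.
By (\ref{sandwich}) it keeps this sign on all of $D(I)$. Thus $\Delta(y)$ never vanishes, and $y$ stays in $\cO$.
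Together with Section 4, this proves our main result.

\begin{theorem}\label{th:uni}
For every real unimodular solution of the CYBE on $\mathfrak{psu}(2,2|4)$, the bosonic string is complete.
Every admissible closed string exists for all $\tau$, and the closed strings are in bijection
with the twisted strings on the undeformed \AdSS.
\end{theorem}

Theorems~\ref{th:crit} and \ref{th:uni} also give a purely algebraic consequence.
\emph{If $\cO$ has a non-causal normal, then no addition of supercharges can turn the bosonic
$r$-matrix into a unimodular one.}

\section{Breakdown for Jordanian $r$-matrices}

A bosonic Jordanian $r$-matrix of rank $2k$ has $\f=\R h\oplus\mathfrak{n}$.
Here $\mathfrak{n}$ is a Heisenberg ideal of dimension $2k-1$ with centre $\R e$, and $[h,e]=e$.
Absorbing the deformation parameter in $e$, we have $\omega=e^*([\cdot,\cdot])$, where $e^*\in\f^*$ obeys $e^*(e)=1$.
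Under $\omega_y$ the element $e$ pairs only with $h$, and the form induced on $\mathfrak{n}/\R e$ is $1-y(e)$ times its value at $y=0$.
Therefore
\begin{equation}
\Delta(y)=\bigl(1-y(e)\bigr)^k\,,\qquad\cO=\{y(e)<1\}\,.
\end{equation}
The normals are multiples of $e$, so the deformation is complete exactly when $e$ is causal.
When it is not, Appendix B extends the data on the segment (\ref{arc}) to a closed string.
This gives a statement about closed strings alone.

\begin{theorem}\label{th:jord}
For a Jordanian $r$-matrix of any rank, all admissible closed strings exist for all $\tau$ if and only if $e$ is causal.
\end{theorem}

Borsato and Driezen \cite{BD} classified the Jordanian $r$-matrices of $\mathfrak{so}(2,4)$.
They found that a unimodular extension exists exactly when $e$ is, up to conjugation and scale, a timelike or null translation.
Every other $e$ in their list is a spacelike translation, or a null rotation plus a translation, and is spacelike somewhere.
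Hence, \emph{for Jordanian $r$-matrices of $\mathfrak{so}(2,4)$, closed strings exist for all time
exactly when the deformation has a unimodular extension.}

\subsubsection*{An explicit closed string}

Take $K_h=D$ and $K_e=\kappa\,\partial_{x^1}$ with $\kappa>0$, so that $r\propto D\wedge p_1$ and
\begin{equation}
\Pi v=\langle K_e,v\rangle K_h-\langle K_h,v\rangle K_e\,.
\end{equation}
Start from an undeformed circular string of the type found in \cite{ART}.
Let $X_A$ be embedding coordinates of AdS$_5$ with $X_3=X_4=0$, and let $\phi$ be the angle on a great circle of S$^5$. Set
\begin{equation}
X_5+iX_0=\sqrt{\tfrac32}\,e^{i\alpha}\,,\qquad X_1+iX_2=\tfrac{1}{\sqrt2}\,e^{i\theta}\,,\qquad\phi=\tau-\sigma\,,
\end{equation}
with $\alpha\equiv\sqrt3\,\tau$ and $\theta\equiv2\tau+\sigma$.
Every $X_A$ obeys $\partial_+\partial_-X_A=-3X_A$. The two Virasoro constraints read
$-\frac92+\frac92+0=0$ and $-\frac92+\frac12+4=0$.
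For $|\alpha|<\pi/2$ the Poincar\'e coordinates are $\tilde z=1/X_5$ and $\tx^\mu=X_\mu/X_5$ for $\mu=0,1,2$.
The string lies on $\tilde z^2+\tx^\mu\tx_\mu=1$, which is orthogonal to $D$, so we may take $y(h)=0$.
The other component of (\ref{dy}) is $\partial_\pm y(e)=\pm\kappa(X_5\partial_\pm X_1-X_1\partial_\pm X_5)$. It integrates to
\begin{equation}
\Delta=1-y(e)=\frac{\sqrt3\,\kappa}{2}\Bigl(\ell-2\cos\alpha\cos\theta-\sqrt3\sin\alpha\sin\theta\Bigr)\,,
\end{equation}
where $\ell$ is a constant. Since $c(e^{th})=(1-e^{-t})e^*$, the field $b$ is the dilatation by $1/\Delta$.
The deformed closed string $x=b^{-1}\tx$ is therefore
\begin{equation}
z=\sqrt{\tfrac23}\,\frac{\Delta}{\cos\alpha}\,,\qquad x^0=\Delta\tan\alpha\,,\qquad
x^1+ix^2=\frac{\Delta\,e^{i\theta}}{\sqrt3\cos\alpha}\,,\qquad x^3=0\,,\qquad\phi=\tau-\sigma\,.
\label{example}
\end{equation}

The minimum of $\Delta$ over $\sigma$ is proportional to $\ell-\sqrt{3+\cos^2\alpha}$.
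Choose $\ell=\sqrt{15}/2$. Then (\ref{example}) is smooth for $-\pi/4\le\alpha<-\pi/6$.
During this time the string stays in the regular part of the background, because $|\tx^1|<1$ and
\begin{equation}
\det(1-\Pi)=1+\kappa^2\,\frac{1-(\tx^1)^2}{\Delta^2\tilde z^4}\ge1\,.
\end{equation}
At $\alpha=-\pi/6$, however, $\Delta$ vanishes at one point. That point of the string reaches $z=0$, and the solution ends.
This happens for every $\kappa>0$, while the undeformed partner is periodic and smooth for all time.

\medskip

For $\ell>2$ the same undeformed solution has $\Delta>0$ everywhere and gives a deformed string that exists for all time.
The two deformed strings have the same Lax pair. So the spectral curve does not detect the breakdown.

\section{Conclusion and discussion}

We have addressed the two questions raised in \cite{KKSY} for all homogeneous deformations of \AdSS.
A replacement rule exists exactly when the rank of the deformation bivector equals the dimension of the orbits.
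The deformation can be exchanged for a twist, on whole domains of dependence, exactly when the normals of the orbit $\cO$ are causal.
The two properties are independent. The $r$-matrix $p_+\wedge N_1+p_1\wedge p_2$ is complete but has no rule,
whereas $D\wedge p_1$ has a rule but is not complete.

\medskip

Unimodularity was introduced as a condition for Weyl invariance. We have seen that it also has a classical consequence.
It turns the bosonic Pfaffian into a determinant on the space of supercharges, whose eigenvalues are monotonic
along light rays on the world-sheet. As a result, the twisted description used for the spectral problem is valid for all time
in every unimodular model.

\medskip

Let us state the limits of these results. The fermionic fields have been set to zero, and the modified CYBE has not been considered.
Completeness refers to the first-order system (\ref{E1})--(\ref{E2}), so it allows a string to cross loci where $\det(1-\Pi)=0$.
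In Theorem~\ref{th:crit}, sufficiency covers closed strings for every $r$-matrix.
Necessity is proved with data on an interval, and we have closed these data up only for Jordanian $r$-matrices.
It would be good to do this in general.

\medskip

It would also be interesting to know whether the absence of blow-up has a counterpart in the quantum theory,
for instance in the self-adjointness of the Hamiltonians of twisted spin chains.

\appendix

\section*{Appendix}

\section{Global existence for the undeformed string}

Global existence for wave maps in two dimensions goes back to \cite{Gu}, and strings in globally hyperbolic spacetimes were treated in \cite{Muller}.
Since AdS$_5$ is not globally hyperbolic, we include an argument.

\medskip

The equations are $\nabla_\mp\partial_\pm\tx=0$. They form a semilinear wave system.
Smooth data have a unique local solution, which can be continued as long as $\tx$ stays in a compact set and its first derivatives stay bounded.
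Each of $\partial_\pm\tx$ is parallel along the other null direction, so admissibility is preserved.

\medskip

In global coordinates the metric is $-\cosh^2\!\varrho\,dt^2+d\varrho^2+\sinh^2\!\varrho\,d\Omega_3^2+d\Omega_5^2$.
Reversing the first sign gives a complete Riemannian metric, with norm $\|\cdot\|$.
The energy densities $\mathcal{E}_\pm=-\langle\partial_t,\partial_\pm\tx\rangle\ge0$ satisfy
\begin{equation}
\partial_+\mathcal{E}_-+\partial_-\mathcal{E}_+=0\,,\qquad
\|\partial_\pm\tx\|=\frac{\sqrt2\,\mathcal{E}_\pm}{\cosh\varrho}\le\sqrt2\,\mathcal{E}_\pm\,.
\end{equation}
Integrate the conservation law over the backward triangle of a point $(\tau,\sigma)\in D(I)$ with $\tau>0$. This gives
\begin{equation}
\int_0^\tau\!dt'\,\mathcal{E}_+(t',\sigma-\tau+t')+\int_0^\tau\!dt'\,\mathcal{E}_-(t',\sigma+\tau-t')
\le E\equiv\frac12\int_I d\sigma\,(\mathcal{E}_++\mathcal{E}_-)\Big|_{\tau=0}\,.
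\end{equation}
So the image of every characteristic issuing from $I$ has Riemannian length at most $\sqrt2E$, and $\tx$ stays in a fixed compact set.
The vectors $\partial_\pm\tx$ are obtained from their initial values by parallel transport along curves of bounded length in this set.
By Gronwall's inequality they are bounded. Hence the solution extends to all of $D(I)$, the case $\tau<0$ being identical.

\section{Closed strings for non-causal Jordanian $r$-matrices}

Assume that $e$ is not causal. We extend the undeformed data on the segment (\ref{arc}) to periodic admissible data for which $y$ is periodic and $y(e)<1$.
Since $\cO$ is a half-space, $c$ is a diffeomorphism onto it. So $b=c^{-1}(y)$ is then periodic, and $x=b^{-1}\tx$ is a closed string that contains the segment.
A common rescaling of $\tau$ and $\sigma$ sets the period to $2\pi$.

\subsubsection*{Null momenta span $\f^*$}

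Let $C\subset\g$ be the set of $\xi$ for which $K_\xi$ is everywhere future-directed causal or zero.
It is a closed, convex, $\Ad$-invariant cone that contains no line.
Let $\xi\in C\cap\f$. For all real $t$, the element $\Ad_{\exp te}\xi=\xi+t[e,\xi]$ lies in $C$.
Hence $[e,\xi]=0$, which means $\xi\in\mathfrak{n}$.
The same argument with $e$ replaced by any element of $\mathfrak{n}$ shows that $\xi\in\R e$.
As $e$ is not causal, $C\cap\f=0$.

\medskip

Consider the convex cone generated by $\mu(n)|_\f$, with $n$ running over the future-directed null vectors at all points of $M$.
If it were not the whole of $\f^*$, it would lie in a half-space, and this would give a non-zero element of $C\cap\f$.
So there are finitely many such vectors $n_1,\dots,n_N$, at points $x_1,\dots,x_N$, whose non-negative combinations $\sum_j\beta_j\mu(n_j)|_\f$ fill $\f^*$.
Order them by increasing $\mu(n_j)(e)$.

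\subsubsection*{Closing the string}

Undeformed admissible data consist of future-directed null or zero vectors $\tilde v_\pm(\sigma)$ with
\begin{equation}
\partial_\sigma\tx=\tfrac12(\tilde v_+-\tilde v_-)\,,\qquad
\partial_\sigma y=\tfrac12\,\mu(\tilde v_++\tilde v_-)|_\f\,.
\end{equation}
We use two kinds of pieces. In each, $\tilde v_\pm$ vanish to all orders at both ends, so the pieces can be joined smoothly.
A \emph{null segment} has $\tilde v_-=0$ or $\tilde v_+=0$, and runs along a null geodesic to the future or to the past.
Any two points of $M$ are joined by a chain of such segments.
A \emph{point piece} has $\tilde v_+=\tilde v_-=\beta(\sigma)n$, with $\beta\geq0$ a bump function.
It leaves $\tx$ fixed and changes $y$ by any chosen non-negative multiple of $\mu(n)|_\f$.

\medskip

For small $\epsilon$, the segment (\ref{arc}) lies where $K_e$ is spacelike and $y(e)<1$.
Extend it slightly inside this region, and reparametrize the added parts so that $\tilde v_\pm$ vanish to all orders at the new ends $x_{\rm i}$ and $x_{\rm f}$.
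Choose future-directed null vectors $n_{\rm f}$ at $x_{\rm f}$ and $n_{\rm i}$ at $x_{\rm i}$ with $\mu(n_{\rm f})(e)<0<\mu(n_{\rm i})(e)$.
Join $x_{\rm f},x_1,\dots,x_N,x_{\rm i}$ in this order by fixed chains of null segments.
Let $\Lambda$ be the total variation of $y(e)$ along these chains.

\medskip

Insert point pieces along $n_{\rm f}$ and $n_{\rm i}$ that change $y(e)$ by $-2\Lambda-1$ and $2\Lambda+1$, respectively.
Then choose point pieces along $n_1,\dots,n_N$ so that the total change of $y$ around the loop vanishes.
Going forward from $x_{\rm f}$, the value of $y(e)$ first drops by $2\Lambda+1$.
It can then rise by at most $\Lambda$ before the first point piece with $\mu(n)(e)>0$ is reached.
Going backward from $x_{\rm i}$, it likewise drops by $2\Lambda+1$ and can rise by at most $\Lambda$ on the remaining part of the loop.
Thus $y(e)<1$ everywhere, as required.

\begin{thebibliography}{99}

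\bibitem{M}
J.~M.~Maldacena, ``The large N limit of superconformal field theories and supergravity,''
Adv.\ Theor.\ Math.\ Phys.\ {\bf 2} (1998) 231 [hep-th/9711200].

\bibitem{MT}
R.~R.~Metsaev and A.~A.~Tseytlin, ``Type IIB superstring action in AdS$_5\times$S$^5$ background,''
Nucl.\ Phys.\ B {\bf 533} (1998) 109 [hep-th/9805028].

\bibitem{BPR}
I.~Bena, J.~Polchinski and R.~Roiban, ``Hidden symmetries of the AdS$_5\times$S$^5$ superstring,''
Phys.\ Rev.\ D {\bf 69} (2004) 046002 [hep-th/0305116].

\bibitem{Klimcik}
C.~Klim\v{c}\'ik, ``Yang-Baxter sigma models and dS/AdS T duality,''
JHEP {\bf 0212} (2002) 051 [hep-th/0210095].

\bibitem{DMV}
F.~Delduc, M.~Magro and B.~Vicedo, ``An integrable deformation of the AdS$_5\times$S$^5$ superstring action,''
Phys.\ Rev.\ Lett.\ {\bf 112} (2014) 051601 [arXiv:1309.5850].

\bibitem{KMY}
I.~Kawaguchi, T.~Matsumoto and K.~Yoshida, ``Jordanian deformations of the AdS$_5\times$S$^5$ superstring,''
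JHEP {\bf 1404} (2014) 153 [arXiv:1401.4855].

\bibitem{BW1}
R.~Borsato and L.~Wulff, ``Target space supergeometry of $\eta$ and $\lambda$-deformed strings,''
JHEP {\bf 1610} (2016) 045 [arXiv:1608.03570].

\bibitem{vT2}
S.~J.~van Tongeren, ``Unimodular jordanian deformations of integrable superstrings,'' arXiv:1904.08892.

\bibitem{BD}
R.~Borsato and S.~Driezen, ``All Jordanian deformations of the AdS$_5\times$S$^5$ superstring,'' arXiv:2212.11269.

\bibitem{Frolov}
S.~Frolov, ``Lax pair for strings in Lunin-Maldacena background,''
JHEP {\bf 0505} (2005) 069 [hep-th/0503201].

\bibitem{AAF}
L.~F.~Alday, G.~Arutyunov and S.~Frolov, ``Green-Schwarz strings in TsT-transformed backgrounds,''
JHEP {\bf 0606} (2006) 018 [hep-th/0512253].

\bibitem{KKSY}
T.~Kameyama, H.~Kyono, J.~Sakamoto and K.~Yoshida, ``Lax pairs on Yang-Baxter deformed backgrounds,'' arXiv:1509.00173.

\bibitem{MY}
T.~Matsumoto and K.~Yoshida, ``Yang-Baxter sigma models based on the CYBE,''
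Nucl.\ Phys.\ B {\bf 893} (2015) 287 [arXiv:1501.03665].

\bibitem{Vicedo}
B.~Vicedo, ``Deformed integrable $\sigma$-models, classical $R$-matrices and classical exchange algebra on Drinfel'd doubles,'' arXiv:1504.06303.

\bibitem{vT1}
S.~J.~van Tongeren, ``On Yang-Baxter models, twist operators, and boundary conditions,'' arXiv:1804.05680.

\bibitem{BDM}
R.~Borsato, S.~Driezen and J.~L.~Miramontes, ``Homogeneous Yang-Baxter deformations as undeformed yet twisted models,''
JHEP {\bf 2204} (2022) 053 [arXiv:2112.12025].

\bibitem{HT}
B.~Hoare and A.~A.~Tseytlin, ``Homogeneous Yang-Baxter deformations as non-abelian duals of the AdS$_5$ sigma-model,'' arXiv:1609.02550.

\bibitem{BW2}
R.~Borsato and L.~Wulff, ``On non-abelian T-duality and deformations of supercoset string sigma-models,'' arXiv:1706.10169.

\bibitem{BDNW}
R.~Borsato, S.~Driezen, J.~M.~Nieto Garc\'ia and L.~Wyss,
``Semiclassical spectrum of a Jordanian deformation of AdS$_5\times$S$^5$,'' arXiv:2207.14748.

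\bibitem{DLM}
S.~Driezen, F.~Levkovich-Maslyuk and A.~Molines, ``Integrability for the spectrum of Jordanian AdS/CFT,''
JHEP {\bf 2604} (2026) 052 [arXiv:2511.11521].

\bibitem{BGF}
R.~Borsato and M.~Garc\'ia Fern\'andez, ``Groenewold-Moyal twists, integrable spin-chains and AdS/CFT,'' arXiv:2604.07291.

\bibitem{Fernandes}
R.~L.~Fernandes, ``Connections in Poisson geometry I: Holonomy and invariants,'' math/0001129.

\bibitem{Boucetta}
M.~Boucetta, ``Solutions of the classical Yang-Baxter equation and noncommutative deformations,'' math/0511500.

\bibitem{LM}
A.~Lichnerowicz and A.~Medina, ``On Lie groups with left-invariant symplectic or K\"ahlerian structures,''
Lett.\ Math.\ Phys.\ {\bf 16} (1988) 225.

\bibitem{DM}
A.~Diatta and A.~Medina, ``Classical Yang-Baxter equation and left invariant affine geometry on Lie groups,'' math/0203198.

\bibitem{BB}
J.-M.~Bony, Ann.\ Inst.\ Fourier {\bf 19} (1969) 277;
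H.~Brezis, ``On a characterization of flow-invariant sets,'' Comm.\ Pure Appl.\ Math.\ {\bf 23} (1970) 261.

\bibitem{Araujo}
T.~Araujo, I.~Bakhmatov, E.~\'O~Colg\'ain, J.~Sakamoto, M.~M.~Sheikh-Jabbari and K.~Yoshida,
``Yang-Baxter $\sigma$-models, conformal twists, and noncommutative Yang-Mills theory,'' arXiv:1702.02861.

\bibitem{ART}
G.~Arutyunov, J.~Russo and A.~A.~Tseytlin, ``Spinning strings in AdS$_5\times$S$^5$: New integrable system relations,''
Phys.\ Rev.\ D {\bf 69} (2004) 086009 [hep-th/0311004].

\bibitem{Gu}
C.-H.~Gu, ``On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space,''
Comm.\ Pure Appl.\ Math.\ {\bf 33} (1980) 727.

\bibitem{Muller}
O.~M\"uller, ``Global existence and uniqueness of minimal surfaces in globally hyperbolic manifolds,'' math/0210352.

\end{thebibliography}
\end{document}
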